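# Locally Feller processes: comparison principle, initial uniqueness and gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradinaru and Haugomat characterised locally Feller families in four equivalent ways. We strengthen their theorem. In the martingale characterisation, the dense domain can be replaced by Korovkin sets that vary from place to place. Uniqueness is needed only for an arbitrarily short time near the starting point. We also add an analytic characterisation: a martingale local problem that has solutions is well posed if and only if its resolvent equation satisfies the viscosity comparison principle. On locally compact spaces this gives the converse of a theorem of Costantini and Kurtz. As consequences, we identify the generator and answer the gluing question of Gradinaru and Haugomat. Two examples show that point separation cannot replace the Korovkin condition, and that a core condition cannot replace comparison.

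## 1. Known results

Let $S$ be a locally compact Hausdorff space with countable base. Let $S^\Delta$ be its one-point compactification, with $\Delta$ isolated if $S$ is compact, and fix a metric $d$ on $S^\Delta$. Functions in $C_0(S)$ vanish at $\Delta$. We write $A\Subset U$ if $\overline A$ is a compact subset of $U$.

For a path $\omega:[0,\infty)\to S^\Delta$ put $\xi=\inf\{t:\omega([0,t])\not\Subset S\}$. The space $\Omega$ consists of the right-continuous paths that equal $\Delta$ from time $\xi$ on and have a left limit at each $t>0$ with $\omega([0,t))\Subset S$. It carries the local Skorokhod topology, recalled in Section 3.

Write $X$ for the canonical process, $(\mathcal F_t)$ for its filtration, $\theta_t$ for the shifts, and $X^\tau$ for the process stopped at $\tau$. For open $U\subset S$ let
$$\tau^U=\inf\{t:X_{t-}\notin U\text{ or }X_t\notin U\}\wedge\xi .$$
A law on $\Omega$ solves the *martingale local problem* for $L\subset C_0(S)\times C(S)$ if
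$$f(X_{t\wedge\tau^U})-\int_0^{t\wedge\tau^U}g(X_r)\,dr$$
is a martingale for all $(f,g)\in L$ and all open $U\Subset S$.

**Theorem 0 (Gradinaru–Haugomat [GH]).** *For a family $(P_a)_{a\in S}$ of laws on $\Omega$, the following are equivalent.*

1. *The family is Markov and $a\mapsto P_a$ is continuous.*
2. *Its time change by some strictly positive continuous function is a Feller family.*
3. *For some $L$ with domain dense in $C_0(S)$, each $P_a$ is the only solution of the martingale local problem starting from $a$.*
4. *For every open $U\Subset S$, some Feller family gives $X^{\tau^U}$ the same law as $P_a$ does, for every starting point $a$.*

Such a family is called *locally Feller*. We also use two further facts from [GH]. First, each $P_a$ is quasi-left-continuous. Second, the *generator* can be taken as $L$ in (3); it is the largest $G\subset C_0(S)\times C(S)$ whose problem is solved by every $P_a$.

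The strongest related results known to me are the following.

* **Well-posedness and Feller properties.** Kühn [Kü] treats Lévy-type operators under a growth condition. Kraaij [Kr] proves strict continuity of the semigroup on Polish spaces.
* **Analytic criteria.** Costantini and Kurtz [CK] prove that the viscosity comparison principle implies uniqueness, for non-exploding problems on Polish spaces under a compactness assumption. In the other direction they obtain comparison from the Hille–Yosida range condition, but not from uniqueness.
* **Localisation.** The theorems in [SV, §6.6], [EK, §4.6] and [GH, §4.4] require uniqueness up to the exit from a fixed neighbourhood, for all starting points in that neighbourhood. Kunze and Mui [KM] localise the generator of a given Feller process with strong Feller resolvent.
* **Gluing.** In [GH, §4.4] it is asked whether compatible locally Feller families on an open cover glue to a locally Feller family. The answer given there requires a common dense domain. Pasting of strong Markov processes is classical [CP, Me]. Roth [Ro] glued Feller semigroups with *local* generators on a compact space.

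## 2. New results

### Definitions

An **atlas** $\mathcal L$ is a countable family of *charts* $(U_i,L_i)$, where $U_i\subset S$ is open and $L_i\subset C_0(S)\times C(U_i)$. Different charts need not have any test function in common.

For compact $K\subset S$ and a pair $(f,g)$, put
$$\sigma_K^s=\inf\{r\ge s:X_r\notin K\},\qquad \sigma_K=\sigma^0_K,$$
$$Z(\alpha,\beta)=f(X_\beta)-f(X_\alpha)-\int_\alpha^\beta g(X_r)\,dr .$$
A law is a **solution** for $\mathcal L$ if $(Z(s,t\wedge\sigma^s_K))_{t\ge s}$ is a martingale for all $i$, $(f,g)\in L_i$, compact $K\subset U_i$ and $s\ge0$. For a single chart $(S,L)$ this is the martingale local problem (Lemma 1).

Let $\mathcal M_a$ be the set of solutions starting from $a$. Thus $\mathcal M_\Delta$ contains only the law of the constant path. The atlas is **well posed** if each $\mathcal M_a$ is a singleton.

A chart is **Korovkin** if, for each $a\in U_i$, the only probability measure $\nu$ on $S^\Delta$ with $\nu(f)=f(a)$ for all $f\in D(L_i)$ is $\delta_a$. An atlas is Korovkin if its Korovkin charts cover $S$. A dense domain is enough, but much less is needed. For compact $S\subset\mathbb R^k$, the functions $1,x_1,\dots,x_k,|x|^2$ suffice.

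Two laws starting from $a\in S$ **agree initially** if they give $X^{t\wedge\tau^V}$ the same law for some $t>0$ and some open $V\ni a$. Both $t$ and $V$ may depend on $a$ and on the two laws. The property persists when $t$ and $V$ shrink, so it is an equivalence relation.

A **test pair** at $a\in S$ is a finite combination
$$(f,\gamma)=\Big(c+\sum_jc_jf_j,\ \sum_jc_jg_j(a)\Big),$$
where each $(f_j,g_j)$ belongs to a chart containing $a$. The **positive maximum principle** (PMP) says that $\gamma\le0$ whenever $f(a)=\max_{S^\Delta}f$.

Let $\lambda\ge0$ and $h\in C(S)$. A **subsolution** of $\lambda u-\mathcal Lu=h$ is a bounded upper semicontinuous function $u$ on $S^\Delta$ such that
$$\lambda u(a)-\gamma\le h(a)$$
whenever $(f,\gamma)$ is a test pair at $a\in S$ and $u-f$ attains its maximum over $S^\Delta$ at $a$. A function $v$ is a **supersolution** if $-v$ is a subsolution for $(\lambda,-h)$. **Comparison** holds for $(\lambda,h)$ if, for every subsolution $u$ and supersolution $v$, the inequality $u(\Delta)\le v(\Delta)$ implies $u\le v$.

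### Statements

**Theorem A (strengthening of Theorem 0).** *Each of the following is equivalent to conditions (1)–(4).*

* **(3⁺)** *There is a Korovkin atlas such that, for every $a$, $P_a\in\mathcal M_a$ and every element of $\mathcal M_a$ agrees initially with $P_a$.*
* **(4⁺)** *The family is Markov, and the property in (4) holds for the members $U$ of some open cover of $S$.*
* **(5)** *There is a Korovkin atlas such that $P_a\in\mathcal M_a$ for every $a$, and comparison holds for one $\lambda>0$ and all $0\le h\in C_c(S)$.*

The substance lies in the next theorem, which concerns a given operator.

**Theorem B.** *A Korovkin atlas has a solution from every point if and only if it satisfies the PMP. In that case the following are equivalent.*

* (a) *The atlas is well posed.*
* (b) *Any two solutions from the same point of $S$ agree initially.*
* (c) *Comparison holds for all $\lambda>0$ and $h\in C(S)$.*
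* (d) *Comparison holds for one $\lambda>0$ and all $0\le h\in C_c(S)$.*

*If these hold, the solutions form a locally Feller family. Its generator consists exactly of the pairs $(f,g)\in C_0(S)\times C(S)$ for which $f$ is both a subsolution and a supersolution of $-\mathcal Lf=-g$.*

*If in addition $\xi=\infty$ almost surely from every point of $S$, then the inequality $u\le v$ in (c) holds on $S$ with no condition at $\Delta$.*

For a single linear operator, the last assertion is the comparison principle of [CK]. Indeed, their bounded semisolutions on $S$ become ours on setting $u(\Delta)=\sup u$ and $v(\Delta)=\inf v$. So for non-exploding local problems their sufficient condition is also necessary. We make no claim for spaces that are not locally compact.

There is also an exact statement when uniqueness fails.

**Theorem C.** *Let a Korovkin atlas satisfy the PMP. For $\lambda>0$ and $0\le h\in C_b(S)$ put $J(P)=\mathbf E^P\int_0^\xi e^{-\lambda r}h(X_r)\,dr$. Then for every $a\in S$,*
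$$\sup_{P\in\mathcal M_a}J(P)=\sup\{u(a):u\text{ a subsolution},\ u(\Delta)\le0\},$$
$$\min_{P\in\mathcal M_a}J(P)=\min\{v(a):v\text{ a supersolution},\ v(\Delta)\ge0\}.$$

Finally, we answer the gluing question of [GH]. Our compatibility hypothesis is weaker than the one proposed there. Jumps and explosion are allowed.

**Theorem D.** *Let $(U_i)_{i\in I}$ be any open cover of $S$, and let $(P^i_a)_{a\in S}$ be locally Feller families. Suppose that $P^i_a$ and $P^j_a$ agree initially whenever $a\in U_i\cap U_j$. Then there is a unique locally Feller family $(P_a)$ such that $P_a$ and $P^i_a$ agree initially whenever $a\in U_i$. Moreover, $X^{\tau^{U_i}}$ has the same law under $P_a$ and $P^i_a$, for all $i$ and $a$.*

The key step is Proposition 7, which builds a solution of the martingale problem from an arbitrary subsolution.

## 3. Preliminaries

### Solutions

Stopping times refer to $(\mathcal F_{t+})$. A *$K$-interval* is a pair of bounded stopping times $\alpha\le\beta$ with $X_r\in K$ for $\alpha\le r<\beta$. If $A\in\mathcal F_{\alpha+}$, replacing $\beta$ by $\alpha$ off $A$ gives another $K$-interval, which we call the *restriction* to $A$.

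**Lemma 1.** *For a law $P$, the following are equivalent.*

* (i) *$P$ is a solution.*
* (ii) *The defining martingale property holds for a dense set of times $s$.*
* (iii) *$\mathbf EZ(\alpha,\beta)=0$ for all $i$, $(f,g)\in L_i$, compact $K\subset U_i$ and $K$-intervals $(\alpha,\beta)$.*

*For a single chart $(S,L)$, they say that $P$ solves the martingale local problem.*

*Proof.* Clearly (i) implies (ii). Assume (ii). Take stopping times $\alpha_k\downarrow\alpha$ with finitely many values, all in the dense set, and put $\beta_k=\beta\vee\alpha_k$. On $\{\alpha_k=s\}$ we have $s\le\beta_k\le\sigma^s_K$. Optional sampling gives $\mathbf EZ(\alpha_k,\beta_k)=0$, and bounded convergence gives (iii).

Assume (iii). For $s\le t\le t'$ and $A\in\mathcal F_t$, apply it to
$$\big(t,\ t\vee(t'\wedge\sigma^s_K)\big)\quad\text{restricted to }A. \tag{3.1}$$
This gives (i).

Now consider a single chart. For open $V\Subset S$, the pair $(t\wedge\tau^V,t'\wedge\tau^V)$ is a $\overline V$-interval. So (iii), applied to its restrictions, shows that $P$ solves the local problem. Conversely, a solution of the local problem satisfies $\mathbf EZ(\alpha\wedge\tau^V,\beta\wedge\tau^V)=0$ for every $K$-interval. If $\alpha<\beta$, then $X([0,\beta))\Subset S$, so $\beta\le\tau^V$ for large $V$. Bounded convergence as $V\uparrow S$ gives (iii). ∎

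Give $C(U_i)$ the topology of locally uniform convergence. Choose a countable dense subset of each $L_i$, and a sequence of compact subsets of $U_i$ whose interiors increase to $U_i$. List all resulting triples as
$$(f_k,g_k,K_k),\qquad k\ge1. \tag{3.2}$$
By approximation, it is enough to check Lemma 1 on these triples.

**Lemma 2.** *If $P$ is a solution and $\tau$ is a bounded stopping time, the conditional law of $\theta_\tau X$ given $\mathcal F_{\tau+}$ belongs to $\mathcal M_{X_\tau}$ almost surely.*

*Proof.* Being a solution amounts to countably many identities $\mathbf EZ(\alpha,\beta)=0$. Indeed, use the triples (3.2) and the intervals (3.1), with rational times and with $A$ in a countable algebra generating $\mathcal F_t$. For each such $K$-interval, $(\tau+\alpha\circ\theta_\tau,\tau+\beta\circ\theta_\tau)$ is again a $K$-interval. Restricting it to events of $\mathcal F_{\tau+}$ gives $\mathbf E[Z(\alpha,\beta)\circ\theta_\tau\mid\mathcal F_{\tau+}]=0$. ∎

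Let $P\in\mathcal M_a$ and let $(f,\gamma)$ be a test pair at $a\in S$. Choose a compact neighbourhood $K$ of $a$ inside the charts used, and put $T=t\wedge\sigma_K$. Since $\sigma_K>0$, we have $T/t\to1$ boundedly as $t\downarrow0$. The martingale property and right-continuity then give, for $\lambda\ge0$ and $h\in C(S)$,
$$\lim_{t\downarrow0}\frac1t\Big(\mathbf E\Big[e^{-\lambda T}f(X_T)+\int_0^Te^{-\lambda r}h(X_r)\,dr\Big]-f(a)\Big)=\gamma-\lambda f(a)+h(a). \tag{3.3}$$
Taking $\lambda=0$ and $h=0$ shows that existence of solutions implies the PMP.

### The topology

Call $b\ge0$ *admissible* for $\omega$ if $\omega([0,b))\Subset S$. Both $b=0$ and every $b<\xi(\omega)$ are admissible. The next two facts are proved in [GH2] and restated in [GH, §2].

**(T1)** The space $\Omega$ is Polish, and $X$ generates its Borel σ-field. We have $\omega^n\to\omega$ if and only if there are increasing homeomorphisms $\pi_n$ of $[0,\infty)$ such that $\pi_n\to\mathrm{id}$ and $\omega^n\circ\pi_n\to\omega$ uniformly on $[0,b]$, for every $b$ admissible for $\omega$.

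**(T2)** A sequence $(P_n)$ is tight if, for all $t,\varepsilon>0$ and open $U\Subset S$,
$$\lim_{\eta\downarrow0}\limsup_n\ \sup P_n\big(d(X_{\tau_1},X_{\tau_2})\ge\varepsilon\big)=0 .$$
The supremum is over stopping times $\tau_1\le\tau_2\le(\tau_1+\eta)\wedge t\wedge\tau^U$.

We record two elementary complements.

**(T3)** If $\omega^n\to\omega$, then $\omega^n_r\to\omega_r$ for $r=0$ and for every continuity point $r<\xi(\omega)$. The $\pi_n$ can be chosen to fix finitely many such points, by modifying them on shrinking intervals around those points.

**(T4)** Let $K\subset S$ be compact, let $s<\xi(\omega)\le t$, and let $\omega$ be continuous at $t$. Then some admissible $b\in(s,t)$ has $\omega_b\notin K$. Indeed, if $\xi$ is admissible, it is a jump time, so $\xi<t$ and $b=\xi$ works. Otherwise $\omega$ leaves $K$ during $(s,\xi)$.

For a law $P$, let $\mathbb T_P$ be the set of $t>0$ at which $X$ is almost surely continuous. Paths have countably many discontinuities, so $\mathbb T_P$ has full Lebesgue measure by Fubini's theorem.

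A *cutoff* is a function $\rho\in C_c(S)$ with $0\le\rho\le1$. Given $\rho$ and $0\le s\le t$, define
$$T_c=T_c^{s,t}=t\wedge\inf\{r\ge s:\rho(X_r)<c\},\qquad 0<c<1 .$$
This is jointly measurable in $c$ and the path. We will average over $c$ to remove the discontinuities of exit times. The next lemma adapts a standard argument; compare [JS, §VI.2].

**Lemma 3.** *Let $\omega^n\to\omega$. Suppose that $s<\xi(\omega)$ and that $\omega$ is continuous at $s$ and $t$. Let $g$ be continuous on $\operatorname{supp}\rho$. Then, for all but countably many $c$, the values of*
$$T_c,\qquad X_{T_c},\qquad\int_s^{T_c}e^{-\lambda r}g(X_r)\,dr$$
*at $\omega^n$ converge to their values at $\omega$.*

*Proof.* If $t<\xi(\omega)$, put $b=t$ and let $\pi_n$ fix $s$ and $t$. Otherwise let $\pi_n$ fix $s$, and use (T4) to choose an admissible $b\in(s,t)$ with $\rho(\omega_b)=0$. In both cases $y^n=\omega^n\circ\pi_n$ converges to $\omega$ uniformly on $[0,b]$. For fixed $c$, small $\delta>0$ and large $n$, it follows that
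$$T_{c+\delta}(\omega)\le T_c(y^n)\le T_{c-\delta}(\omega)\le b,\qquad T_c(\omega^n)=\pi_n(T_c(y^n)).$$

Discard the discontinuities of the monotone function $c\mapsto T_c(\omega)$. For each discontinuity $r$ of $\omega$, discard also the endpoints of the interval $\{c:T_c(\omega)=r\}$. For every remaining $c$ we have $T_c(y^n)\to T_c(\omega)$. Moreover, either $\omega$ is continuous at $T_c(\omega)$, or $T_c(y^n)=T_c(\omega)$ for large $n$. This proves the first two convergences. The third follows from (T3) and bounded convergence. ∎

### Peak functions

The Korovkin condition is used only through the next lemma. The argument is the classical one for Choquet boundaries [BdL].

**Lemma 4.** *Let the atlas be Korovkin. Let $K\subset S$ be compact, $r>0$ and $0<\delta<1$. There are finitely many open sets $B_j\Subset U_{i(j)}$ of diameter at most $r$, and pairs $(\phi_j,\psi_j)$ in the span of $L_{i(j)}$ and $(1,0)$, such that*
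$$\phi_j\ge0\text{ on }S^\Delta,\qquad \phi_j\ge1\text{ off }B_j,\qquad K\subset\bigcup_j\{\phi_j<\delta\}.$$

*Proof.* Let $a\in K$ lie in the Korovkin chart $(U_i,L_i)$, and let $H\subset C(S^\Delta)$ be the span of $1$ and $D(L_i)$. The functional
$$p(\varphi)=\inf\{f(a):f\in H,\ f\ge\varphi\}$$
is finite and sublinear on $C(S^\Delta)$. Given $\varphi$, the Hahn–Banach theorem provides a linear functional $\nu\le p$ with $\nu(\varphi)=p(\varphi)$. It is positive and satisfies $\nu(f)=f(a)$ on $H$. Hence $\nu=\delta_a$ and $p(\varphi)=\varphi(a)$.

Apply this to $\varphi=\min(1,d(a,\cdot)/r')$ with $r'$ small. We obtain $\phi\in H$ with $\phi\ge\varphi$ and $\phi(a)<\delta$. Take $B=B(a,r')$ and use the compactness of $K$. ∎

## 4. Compactness

In Sections 4–6 the atlas is Korovkin. Call a sequence of laws $(P_n)$ an *approximate solution* if, for all $i$, $(f,g)\in L_i$, compact $K\subset U_i$ and $t<\infty$,
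$$\sup\big\{|\mathbf E_nZ(\alpha,\beta)|:(\alpha,\beta)\text{ a $K$-interval},\ \beta\le t\big\}\longrightarrow0. \tag{4.1}$$
It is enough to check this for the triples (3.2). Every sequence of solutions is an approximate solution.

**Proposition 5.** *An approximate solution is tight, and all its limit points are solutions.*

*Proof. Tightness.* Take $t,\varepsilon,U,\tau_1,\tau_2$ as in (T2). Apply Lemma 4 with $K=\overline U$ and $r=\varepsilon/2$. If $\tau_1<\tau_2$, then $X_{\tau_1}\in K$. Partition $\{X_{\tau_1}\in K\}$ into events $A_j\in\mathcal F_{\tau_1+}$ on which $\phi_j(X_{\tau_1})<\delta$.

Put $\beta_j=\tau_2\wedge\sigma^{\tau_1}_{\overline B_j}$. On $A_j\cap\{d(X_{\tau_1},X_{\tau_2})\ge\varepsilon\}$ we have $X_{\tau_2}\notin\overline B_j$, and hence $X_{\beta_j}\notin B_j$. Therefore, by (4.1),
$$P_n\big(d(X_{\tau_1},X_{\tau_2})\ge\varepsilon\big)\le\sum_j\mathbf E_n[1_{A_j}\phi_j(X_{\beta_j})]\le\delta+\eta\max_j\sup_{\overline B_j}|\psi_j|+o(1),$$
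uniformly in the stopping times. Let $n\to\infty$, then $\eta\to0$, then $\delta\to0$.

*Limit points.* Suppose $P_n\to P$. Fix $(f,g)\in L_i$ and a compact $K\subset U_i$. Choose a cutoff $\rho$ supported in $U_i$ and equal to $1$ on $K$. For $s\in\mathbb T_P$ put
$$N_t=\int_0^1Z(s,T^{s,t}_c)\,dc,\qquad t\ge s .$$
Take $s\le t<t'$ and $t_1,\dots,t_m\le t$, all in $\mathbb T_P$. Take continuous $\varphi_j:S^\Delta\to[0,1]$ and another cutoff $\kappa$, and set
$$H=\Big(\inf_{r\le t}\kappa(X_r)\Big)\prod_j\varphi_j(X_{t_j}).$$

The bounded functional $H(N_{t'}-N_t)$ is continuous at every path $\omega$ that is continuous at the chosen times. If $t<\xi(\omega)$, this follows from Lemma 3 and (T3). If $t\ge\xi(\omega)$, there is an admissible $b<t$ with $\kappa(\omega_b)=0$: use (T4), or take $b=0$ when $\xi=0$. Then $H(\omega^n)\to0=H(\omega)$ whenever $\omega^n\to\omega$.

Write $H=\int_0^11_{\{H>y\}}\,dy$. This exhibits $H(N_{t'}-N_t)$ as an average of variables $Z(\alpha,\beta)$ over $(\operatorname{supp}\rho)$-intervals of the form (3.1). Thus (4.1) gives
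$$\mathbf E[H(N_{t'}-N_t)]=\lim_n\mathbf E_n[H(N_{t'}-N_t)]=0 .$$

Now let $\kappa$ equal $1$ on larger and larger compact sets. Then $\inf_{r\le t}\kappa(X_r)\to1_{\{t<\xi\}}$, while $N_{t'}=N_t$ on $\{t\ge\xi\}$. So this factor can be removed from $H$. By the monotone class theorem and right-continuity, $N$ is a $P$-martingale. Hence so is
$$N_{t\wedge\sigma^s_K}=Z(s,t\wedge\sigma_K^s).$$
Lemma 1(ii) shows that $P$ is a solution. ∎

In particular:
$$\text{if }a_n\to a\text{ in }S^\Delta\text{ and }P_n\in\mathcal M_{a_n},\text{ a subsequence converges to an element of }\mathcal M_a. \tag{4.2}$$

## 5. From a subsolution to a process

In this section assume the PMP, and fix $\lambda\ge0$, $h\in C(S)$ and a subsolution $u$.

We construct Markov chains that approximate the atlas and for which $u$ is almost a *classical* subsolution. The separation argument extends the Hahn–Banach construction in [EK, Theorem 4.5.4] by an inequality constraint involving the possibly discontinuous function $u$.

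**Lemma 6.** *Let $m\ge1$ and $0<\eta\le1$, and let $K\subset S$ be a compact set containing $K_1,\dots,K_m$. There are $\varepsilon>0$ and finitely supported probability measures $\mu_x$ on $S^\Delta$, for $x\in K$, such that $A\varphi(x)=(\mu_x(\varphi)-\varphi(x))/\varepsilon$ satisfies*
$$|Af_k-g_k|\le\eta\ \text{ on }K_k\quad(k\le m),\qquad Au\ge\lambda u-h-\eta\ \text{ on }K .$$

*Proof. Constants.* Choose $r_0>0$ so that the closed $r_0$-neighbourhood of each $K_k$, $k\le m$, lies in its chart, and that of $K$ lies in $S$. Let $M$ bound $|g_k|$ and $|h|$ on the respective neighbourhoods, and $\lambda|u|$ everywhere. Put $\delta=\eta/(4M+3)$.

Choose $r\le r_0$ so that $d(x,y)\le r$ implies $|g_k(y)-g_k(x)|\le\delta$ when $x\in K_k$, and $|h(y)-h(x)|\le\delta$ when $x\in K$. Apply Lemma 4 to $K,r,\delta$. Finally choose $\varepsilon>0$ with
$$\varepsilon\Big(1+\max_j\sup_{B_j}|\psi_j|\Big)\le\delta,\qquad \lambda\varepsilon(2M+1)\le\delta .$$

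*Construction.* Fix $x\in K$ and choose $j$ with $\phi_j(x)<\delta$. Then $x\in B_j$. Put $\chi=1_{B_j}$; products with $\chi$ are understood to vanish off $B_j$.

Let $(F_l,G_l)$, $1\le l\le N$, list the pair $(\phi_j,\psi_j)$ together with the pairs $(f_k,g_k)$ for which $k\le m$ and $x\in K_k$. All their charts contain $B_j$. Define $\Psi:S^\Delta\to\mathbb R^{1+N}$ by
$$\Psi_0=u-u(x)-\varepsilon\chi(\lambda u-h),\qquad \Psi_l=F_l-F_l(x)-\varepsilon\chi G_l .$$

We claim that the convex hull of $\Psi(S^\Delta)$ is at distance zero from the ray $[0,\infty)\times\{0\}$. Otherwise, strict separation gives $c\ge0$ and real numbers $c_l$ such that
$$c\Psi_0-\sum_lc_l\Psi_l<0\quad\text{on }S^\Delta. \tag{5.1}$$
Put $F=\sum c_lF_l$ and $G=\sum c_lG_l$. The upper semicontinuous function $cu-F$ attains its maximum at some $y\in S^\Delta$. At $y$, the left side of (5.1) equals
$$\big[(cu-F)(y)-(cu-F)(x)\big]-\varepsilon\chi(y)\big[c(\lambda u-h)(y)-G(y)\big].$$
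The first bracket is nonnegative. If $\chi(y)=1$, then $(F,G(y))$ is a test pair at $y$, and the second bracket is nonpositive. For $c>0$ this is the subsolution property, and for $c=0$ it is the PMP. This contradicts (5.1) and proves the claim.

Hence there is a finitely supported probability measure $\mu=\mu_x$ with $|\mu(\Psi_l)|\le\varepsilon\delta$ for $l\ge1$, and $\mu(\Psi_0)\ge-\varepsilon\delta$. Equivalently,
$$|AF_l(x)-\mu(\chi G_l)|\le\delta,\qquad Au(x)\ge\mu\big(\chi(\lambda u-h)\big)-\delta. \tag{5.2}$$

*Estimates.* Applying (5.2) to $\phi_j$ gives
$$\mu(1-\chi)\le\mu(\phi_j)=\phi_j(x)+\varepsilon A\phi_j(x)\le2\delta .$$
If $x\in K_k$, it follows that $|Af_k(x)-g_k(x)|\le(2M+2)\delta\le\eta$.

Also, (5.2) gives $Au(x)\ge-(2M+1)$, so $\lambda\mu(u)\ge\lambda u(x)-\delta$. Using (5.2) once more,
$$Au(x)\ge\lambda\mu(u)-h(x)-(4M+2)\delta\ge\lambda u(x)-h(x)-\eta .\qquad∎$$

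The next result is an abstract relative of viability theorems for controlled diffusions, such as [BJ].

**Proposition 7.** *For every $a\in S$ there is $P\in\mathcal M_a$ with the following property. For every cutoff $\rho$ and every $t\in\mathbb T_P$, with $T_c=T_c^{0,t}$,*
$$u(a)\le\mathbf E\int_0^1\Big[e^{-\lambda T_c}u(X_{T_c})+\int_0^{T_c}e^{-\lambda r}h(X_r)\,dr\Big]dc. \tag{5.3}$$

*Proof.* Choose compact sets $K^{(n)}\supset K_1\cup\dots\cup K_n$ whose interiors increase to $S$. Apply Lemma 6 with $m=n$, $\eta=1/n$ and $K=K^{(n)}$. Put $\mu_x=\delta_x$ for $x\notin K^{(n)}$.

Let $P_n$ be the law of the chain that starts at $a$ and jumps at rate $1/\varepsilon$ according to $\mu_x$. Only countably many states are reachable, so no measurable selection is needed. Denote the generator of this chain by $A_n$.

By Dynkin's formula, for the $k$-th triple and $n\ge k$, the supremum in (4.1) is at most $t/n$. So $(P_n)$ is an approximate solution. By Proposition 5, we may pass to a subsequence converging to some $P\in\mathcal M_a$.

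Under $P_n$, the process
$$e^{-\lambda t}u(X_t)+\int_0^te^{-\lambda r}(\lambda u-A_nu)(X_r)\,dr$$
is a martingale. Let $\Phi$ be the integral over $c$ in (5.3). Once $K^{(n)}\supset\operatorname{supp}\rho$, optional sampling and Lemma 6 give
$$u(a)\le\mathbf E_n\Phi+t/n .$$
By Lemma 3 and Fatou's lemma, the bounded functional $\Phi$ is upper semicontinuous at $P$-almost every path. The portmanteau theorem gives $\limsup_n\mathbf E_n\Phi\le\mathbf E\Phi$. ∎

The PMP says exactly that $u=0$ is a subsolution for $h=0$. So Proposition 7 and (3.3) prove the first assertion of Theorem B.

## 6. Proofs of Theorems C and B

### Proof of Theorem C

*Step 1: bounds for semisolutions.* Let $u$ be a subsolution with $u(\Delta)\le0$, and take $P$ from Proposition 7. Given $\varepsilon>0$, choose a compact $K\subset S$ with $u\le\varepsilon$ off $K$, and a cutoff equal to $1$ on $K$. Either $T_c=t$, or $\rho(X_{T_c})\le c<1$ and so $X_{T_c}\notin K$. Thus (5.3) gives
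$$u(a)\le J(P)+\varepsilon+e^{-\lambda t}\|u\|_\infty .$$
It follows that $u(a)\le J(P)$.

Let $v$ be a supersolution with $v(\Delta)\ge0$. Applying Proposition 7 to $-v$ gives $P'\in\mathcal M_a$ such that, for all large compact $K$ and $t\in\mathbb T_{P'}$,
$$v(a)\ge\mathbf E'\int_0^{t\wedge\sigma_K}e^{-\lambda r}h(X_r)\,dr-\varepsilon-e^{-\lambda t}\|v\|_\infty .$$
Since $\sigma_K\uparrow\xi$ as $K\uparrow S$, we obtain $v(a)\ge J(P')$.

*Step 2: value functions are semisolutions.* This step follows [CK], with a truncation to handle explosion. Put
$$F=\int_0^\xi e^{-\lambda r}h(X_r)\,dr,\qquad F_K=\int_0^{\sigma_K}e^{-\lambda r}h(X_r)\,dr .$$
By (T3) and Fatou's lemma, $F$ is lower semicontinuous.

If $\sigma_K(\omega)<t$, there is an admissible $b<t$ with $\omega_b\notin K$; take $b=\xi$ in the case $\sigma_K=\xi$. By (T1), $\sigma_K$ is therefore upper semicontinuous. By (T3), so is $F_K$.

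It follows from (4.2) that the extrema
$$v(a)=\min_{P\in\mathcal M_a}\mathbf E^PF,\qquad u_K(a)=\max_{P\in\mathcal M_a}\mathbf E^PF_K$$
are attained. It also follows that $v$ is lower semicontinuous and $u_K$ is upper semicontinuous on $S^\Delta$. Both are bounded and vanish at $\Delta$.

Let $(f,\gamma)$ be a test pair at $a\in S$ such that $u_K-f$ is maximal at $a$. After adding a constant, $f\ge u_K$ and $f(a)=u_K(a)$. Take a maximising $P$, and take $T$ as in (3.3). Since $h\ge0$,
$$F_K\le\int_0^Te^{-\lambda r}h(X_r)\,dr+e^{-\lambda T}F_K\circ\theta_T. \tag{6.1}$$
Lemma 2 now gives
$$f(a)\le\mathbf E\Big[\int_0^Te^{-\lambda r}h(X_r)\,dr+e^{-\lambda T}f(X_T)\Big].$$
By (3.3), $\lambda u_K(a)-\gamma\le h(a)$. So $u_K$ is a subsolution.

For $F$, relation (6.1) is an equality. The same argument with a minimising $P$ and reversed inequalities shows that $v$ is a supersolution.

Finally, $\sup_Ku_K(a)=\sup_{P\in\mathcal M_a}J(P)$ by monotone convergence. Together with Step 1, this proves both formulas. ∎

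### Proof of Theorem B

The implications (a)⇒(b) and (c)⇒(d) are trivial.

**(b)⇒(c).** Let $u$ be a subsolution and $v$ a supersolution with $u(\Delta)\le v(\Delta)$. Suppose that the upper semicontinuous function $w=u-v$ has a positive maximum $m$. It is attained at some $a\in S$.

Apply Proposition 7 to $(u,h)$ and to $(-v,-h)$. This gives $P,P'\in\mathcal M_a$. By (b), they give $X^{t_0\wedge\tau^V}$ the same law for some $t_0>0$ and some open $V\ni a$.

Choose $t<t_0$ in $\mathbb T_P\cap\mathbb T_{P'}$, and a cutoff supported in $V$ with $\rho(a)=1$. Then $T_c>0$ almost surely, and both $T_c$ and $X^{T_c}$ are functions of $X^{t_0\wedge\tau^V}$. We may therefore add the two inequalities (5.3) under the single law $P$. The terms in $h$ cancel, leaving
$$m\le\mathbf E\int_0^1e^{-\lambda T_c}w(X_{T_c})\,dc\le m\,\mathbf E\int_0^1e^{-\lambda T_c}\,dc<m .$$
This is a contradiction.

**(d)⇒(a).** By Theorem C and comparison, the finite measure on $S$ given by
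$$R(a,B)=\mathbf E^P\int_0^\xi e^{-\lambda t}1_B(X_t)\,dt$$
does not depend on $P\in\mathcal M_a$. It is a Borel kernel, because $Rh$ is lower semicontinuous for $0\le h\in C_c(S)$.

Let $P$ be any solution, with initial law $\nu$, and let $h$ be bounded Borel with $h(\Delta)=0$. Lemma 2 gives
$$\mathbf E\,Rh(X_s)=\int_0^\infty e^{-\lambda t}\,\mathbf Eh(X_{s+t})\,dt .$$
By induction,
$$\nu(R^{k+1}h)=\int_0^\infty\frac{t^k}{k!}e^{-\lambda t}\,\mathbf Eh(X_t)\,dt,\qquad k\ge0 .$$
So $\nu$ determines all derivatives at $\lambda$ of the Laplace transform of $t\mapsto\mathbf Eh(X_t)$. By analyticity it determines the transform. Taking $h\in C_c(S)$ and using right-continuity, we see that $\nu$ determines the law of each $X_t$.

We finish with the argument of [EK, Theorem 4.4.2]. Suppose two solutions give the same law to $(X_{t_1},\dots,X_{t_k})$, where $t_1<\dots<t_k$. Weight both by the same bounded, positive, normalised function of these variables, and shift by $t_k$. By Lemma 2, the resulting laws are solutions. They have the same initial law, hence the same one-dimensional marginals. So the original solutions agree at any additional later time. Induction on $k$ proves (a).

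**The locally Feller property.** Let $\mathcal M_a=\{P_a\}$. By (4.2), $a\mapsto P_a$ is continuous. By Lemma 2, the family is Markov. This is condition (1) of Theorem 0.

**The generator.** Given $(f,g)\in C_0(S)\times C(S)$, add the chart $(S,\{(f,g)\})$ to the atlas. The enlarged atlas is still Korovkin. By uniqueness, $(f,g)$ belongs to the generator if and only if the enlarged atlas has a solution from every point. This holds if and only if the enlarged atlas satisfies the PMP.

Its test pairs at $a$ are $(cf-\phi,\ cg(a)-\gamma)$, where $(\phi,\gamma)$ is a test pair of the original atlas. The PMP for $c>0$ is the subsolution property of $f$. For $c<0$ it is the supersolution property. For $c=0$ it holds by assumption.

**The non-exploding case.** By uniqueness, (5.3) holds under $P_a$ for both $(u,h)$ and $(-v,-h)$. Add the two inequalities, using a cutoff equal to $1$ on $K$. This gives
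$$(u-v)(a)\le\|u-v\|_\infty\,\mathbf E_ae^{-\lambda(t\wedge\sigma_K)} .$$
If $\xi=\infty$ almost surely, the right side tends to $0$ as $K\uparrow S$ and $t\to\infty$. ∎

## 7. Proofs of Theorems D and A

For a generator $G$ and an open set $U$, write $G|_U=\{(f,g|_U):(f,g)\in G\}$. The chart $(U,G|_U)$ is Korovkin, since $D(G)$ is dense. The next lemma is the usual concatenation argument of [SV].

**Lemma 8.** *Let $(Q_a)$ be locally Feller with generator $G$. Let $P$ be a solution from $a$ for the chart $(U,G|_U)$. For every open $V\Subset U$, the law of $X^{\tau^V}$ is the same under $P$ and $Q_a$.*

*Proof.* Put $\tau=\tau^V(\omega)$ and $\omega_\infty=\Delta$. Under $P(d\omega)Q_{\omega_\tau}(d\omega')$, let $Y$ follow $\omega$ up to time $\tau$ and then follow $\omega'$. Then $Y\in\Omega$.

Take $(f,g)\in G$ and an open $W$ with $V\Subset W\Subset S$. Put $N_t=Z(0,t\wedge\tau^W)$. Then
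$$N_t(Y)=N_{t\wedge\tau}(\omega)+N_{(t-\tau)^+}(\omega').$$
Let $s<t$, and let $H$ be bounded and $\mathcal F_s$-measurable. The first term is a $P$-martingale. Its increment over $[s,t]$ vanishes unless $\tau>s$, and in that case $H(Y)=H(\omega)$. For the second term, fix $\omega$. Then $H(Y)$ is an $\mathcal F_{(s-\tau)^+}$-measurable function of $\omega'$, and $N$ is a $Q_{\omega_\tau}$-martingale.

So both increments are orthogonal to $H(Y)$. The law of $Y$ therefore solves the martingale local problem for $G$, and must equal $Q_a$. Finally, $Y$ stopped at $\tau^V(Y)$ is $\omega$ stopped at $\tau$. ∎

### Proof of Theorem D

Choose a countable set $I_0\subset I$ indexing a subcover. Consider the Korovkin atlas $(U_i,G^i|_{U_i})_{i\in I_0}$, where $G^i$ is the generator of $(P^i_a)$.

*The PMP holds.* A test pair $(f,\gamma)$ at $a$ involves finitely many charts, and the corresponding laws $P^i_a$ agree initially. So for a small compact neighbourhood $K$ of $a$ and small $t$, they give $X_{t\wedge\sigma_K}$ one common law $\nu_t$. Apply (3.3) to each summand of the test pair under its own law. This gives
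$$\gamma=\lim_{t\downarrow0}\frac{\nu_t(f)-f(a)}t ,$$
which is nonpositive if $f$ is maximal at $a$.

*The atlas is well posed.* If $i\in I_0$ and $a\in U_i$, Lemma 8 shows that every solution from $a$ agrees initially with $P^i_a$. By Theorem B, the atlas is well posed and its solutions $(P_a)$ form a locally Feller family.

*The stopped laws agree.* Add any $i\in I$ to $I_0$. The enlarged atlas is again well posed. Its solutions solve the smaller atlas, so they are the same $P_a$. By Lemma 8, $P_a$ and $P_a^i$ give $X^{\tau^V}$ the same law for every open $V\Subset U_i$.

Take such sets $V_k\uparrow U_i$. Then $\tau^{V_k}\uparrow\tau^{U_i}$. By quasi-left-continuity, $X_{t\wedge\tau^{V_k}}\to X_{t\wedge\tau^{U_i}}$ almost surely under both laws, for each $t$. Hence the laws of $X^{\tau^{U_i}}$ coincide.

*Uniqueness.* Let $(P'_a)$ be another locally Feller family with the required initial agreement. Add it to the system, with open set $S$. The hypothesis still holds, so $P_a$ and $P'_a$ give the same law to $X^{\tau^S}=X$. ∎

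### Proof of Theorem A

Condition (3) implies (3⁺), using a single chart. Theorem B gives (3⁺)⇒(5)⇒(1). Conditions (1) and (4) together imply (4⁺).

Assume (4⁺). Take a countable subcover $(U_i)$, and let $G^i$ be the generators of the corresponding Feller families. Let $(f,g)\in G^i$ and let $K\subset U_i$ be compact. Then $Z(0,t\wedge\sigma_K)$ is a function of $X^{\tau^{U_i}}$, so it has mean zero under every $P_x$. For $s\le t\le t'$,
$$Z(s,t'\wedge\sigma^s_K)-Z(s,t\wedge\sigma^s_K)=1_{\{\sigma^s_K\ge t\}}\;Z\big(0,(t'-t)\wedge\sigma_K\big)\circ\theta_t ,$$
and $\{\sigma_K^s\ge t\}\in\mathcal F_t$. By the Markov property at time $t$, each $P_a$ therefore solves the atlas $(U_i,G^i|_{U_i})$. By Lemma 8, all solutions from $a$ agree initially. This is (3⁺). ∎

## 8. Two examples

### 8.1 Point separation cannot replace the Korovkin condition

**Proposition 9.** *There are a compact space $S$ and a well-posed operator $L$ whose domain separates the points of $S^\Delta$, but whose solutions are not locally Feller.*

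*Proof.* In $\mathbb R^3$, let $I=\{0\}\times[0,1]\times\{0\}$, identified with $[0,1]$. Put
$$b^\pm=(0,0,\pm1),\qquad a_n=(1/n,0,0),\qquad b_n^\pm=(1/n,0,\pm1).$$
Let $S$ be the union of $S_\infty=I\cup\{b^+,b^-\}$ and the sets $S_n=\{a_n,b_n^+,b_n^-\}$.

Let $L$ consist of the pairs $(f,g)\in C(S)^2$ such that $f$ is $C^1$ on $I$ and
$$g(y)=(1-y)f'(y)\text{ on }I,\qquad g(b^\pm)=g(b_n^\pm)=0,$$
$$g(a_n)=n\big(f(b_n^+)+f(b_n^-)-2f(a_n)\big).$$

Every function on $S_\infty$ that is $C^1$ on $I$ and satisfies $2f(0)=f(b^+)+f(b^-)$ extends to an element of $D(L)$. Indeed, set $f(b_n^\pm)=f(b^\pm)$ and $f(a_n)=f(0)-f'(0)/(2n)$. The domain also contains $1_S$ and every function supported in one finite set $S_n$. So it separates the points of $S^\Delta$.

The pairs $(1_S,0)$ and $(1_{S_n},0)$, $n<\infty$, belong to $L$. Hence a solution stays in the set $S_n$, $n\le\infty$, where it starts. For finite $n$ it is the three-state chain described by $L$. The function equal to $\pm1$ at $b^\pm$ and to $0$ on $I$ has $g=0$. So a solution starting at $b^\pm$ stays there.

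Now start from $y\in I$ and put $T=\sigma_I$. Then $T>0$, because $I$ is open in $S_\infty$. For $k=1,2$, let $f_k(z)=(1-z)^k$ on $I$ and $f_k(b^\pm)=1$. On $I$ the corresponding $g$ is $-kf_k$. Therefore both
$$M_t=e^{t\wedge T}f_1(X_{t\wedge T})$$
and $M_t^2$ are martingales, so $M\equiv1-y\le1$. On $\{T<\infty\}$ we would have $M_T=e^T>1$. Thus $T=\infty$ and $X_t=1-(1-y)e^{-t}$.

These processes do solve the problem, so it is well posed. Under $P_{a_n}$, the third coordinate of $X_1$ is $\pm1$ with probability tending to one. Under $P_0$, the path is continuous and stays in $I$. Hence $P_{a_n}\not\to P_0$. ∎

### 8.2 A core condition cannot replace comparison

The description of the generator in Theorem B can give strictly more than the closure of $L$, even for an elliptic diffusion. The operator below is of Gilbarg–Serrin type [GS]. The example is in the spirit of the pathological solutions in [JMV].

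**Proposition 10.** *There is a bounded, continuous, uniformly elliptic matrix field $a$ on $\mathbb R^2$ with the following property. The operator $Lf=\operatorname{tr}(aD^2f)$ on $C_c^2(\mathbb R^2)$ is well posed and satisfies comparison, but its closure in $C_0\times C$ is not the generator.*

*Proof.* Use polar coordinates $(r,\vartheta)$ and put $t=-\log r$. Define
$$\varepsilon(t)=\frac{4t-1}{t(t+1)}\quad(t\ge10),\qquad \varepsilon(t)=\varepsilon(10)\quad(t<10).$$
Let $a(x)=(1-\varepsilon)\mathrm{Id}+\varepsilon\,xx^{\mathsf T}/|x|^2$ and $a(0)=\mathrm{Id}$. This field is continuous, with eigenvalues in $[0.6,1]$, and
$$Lf=f_{rr}+(1-\varepsilon)\big(r^{-1}f_r+r^{-2}f_{\vartheta\vartheta}\big).$$

*Well-posedness.* Let $\rho$ be a smooth cutoff equal to $1$ near $0$, and put $\rho_n=\rho(\cdot/n)$. For any solution from a fixed point and large $n$, the probability of leaving $\operatorname{supp}\rho_n$ by time $s$ is at most $s\|L\rho_n\|_\infty$, which tends to $0$. So solutions do not explode. They have continuous paths because $L$ is a diffusion operator [EK, §5.3]. The Stroock–Varadhan theorem for bounded, continuous, uniformly elliptic coefficients [SV, Theorem 7.2.1] now gives well-posedness. Theorem B gives comparison.

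*An element of the generator.* Direct computation gives
$$L\big(r^2y(t)\cos2\vartheta\big)=(\ell y)\cos2\vartheta,\qquad \ell y=y''-(4-\varepsilon)y'+2\varepsilon y .$$
By the choice of $\varepsilon$, we have $\ell(t^2)=0$ for $t\ge10$.

Let $B=\{|x|\le e^{-10}\}$. Choose $u\in C_c(\mathbb R^2)$, smooth away from $0$, such that
$$u=(x_1^2-x_2^2)\log^2|x|\quad\text{on }B .$$
Put $g=Lu$ away from $0$ and $g(0)=0$. Then $g\in C_c(\mathbb R^2)$ and $g=0$ on $B$.

Away from $0$, the function $u$ solves $Lu=g$ classically, hence in the viscosity sense. At $0$, its symmetric second difference quotients tend to $+\infty$ along the first axis and to $-\infty$ along the second. So $u-f$ has no extremum at $0$ for any $f\in C^2$. By Theorem B, $(u,g)$ belongs to the generator.

*This element is not in the closure.* For continuous $f$, put
$$y_f(t)=\frac1{\pi r^2}\int_0^{2\pi}f(r,\vartheta)\cos2\vartheta\,d\vartheta .$$
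Let $f\in C^2$ and $\eta=2\sup_B|Lf|$. By Taylor's formula, $y_f$ is bounded on $[10,\infty)$. Moreover $\ell y_f=\pi^{-1}\int_0^{2\pi} Lf\,\cos2\vartheta\,d\vartheta$, so $|\ell y_f|\le\eta$ there. Hence $z=y_f/t^2$ tends to $0$ and satisfies
$$|z''-bz'|\le\eta/t^2,\qquad\text{where } b=4-\varepsilon-4/t\ge3 .$$

Each of the two functions $W=\eta/t\pm z$ therefore satisfies $W''\ge bW'$ and tends to $0$. If $W'(t_1)>0$, then $W'\ge W'(t_1)$ from $t_1$ on, which is impossible. So $W$ is nonincreasing, and hence nonnegative. At $t=10$ this gives
$$|y_f(10)|\le20\sup_B|Lf| .$$
This inequality passes to the closure of $L$. It fails for $(u,g)$, since $y_u(10)=100$ and $g=0$ on $B$. ∎

This diffusion is Feller, for instance by [Kü, Theorem 1.1]. Since $u$ and $g$ have compact support, $(u,g)$ lies in its Feller generator. So $C_c^\infty$ is not a core. In particular, the equivalence between well-posedness and the core property, asserted after Theorem 2.1 in the arXiv version of [SW], does not hold. Theorem B gives an analytic condition that is equivalent to well-posedness.

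## References

* [BdL] E. Bishop, K. de Leeuw, *The representations of linear functionals by measures on sets of extreme points*, Ann. Inst. Fourier 9 (1959).
* [BJ] M. Bardi, R. Jensen, *A geometric characterization of viable sets for controlled degenerate diffusions*, Set-Valued Anal. 10 (2002).
* [CK] C. Costantini, T. G. Kurtz, *Viscosity methods giving uniqueness for martingale problems*, Electron. J. Probab. 20 (2015), no. 67.
* [CP] P. Courrège, P. Priouret, *Recollements de processus de Markov*, Publ. Inst. Statist. Univ. Paris 14 (1965).
* [EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
* [GH] M. Gradinaru, T. Haugomat, *Locally Feller processes and martingale local problems*, arXiv:1706.04880.
* [GH2] M. Gradinaru, T. Haugomat, *Local Skorokhod topology on the space of cadlag processes*, arXiv:1706.03669.
* [GS] D. Gilbarg, J. Serrin, *On isolated singularities of solutions of second order elliptic differential equations*, J. Analyse Math. 4 (1955/56).
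* [JMV] T. Jin, V. Maz'ya, J. Van Schaftingen, *Pathological solutions to elliptic problems in divergence form with continuous coefficients*, C. R. Math. Acad. Sci. Paris 347 (2009).
* [JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
* [KM] M. Kunze, J. Mui, *Localization of generators of Markov processes via the Dynkin operator*, arXiv:2610.38761.
* [Kr] R. C. Kraaij, *Strict continuity of the transition semigroup for the solution of a well-posed martingale problem*, arXiv:1909.05113.
* [Kü] F. Kühn, *On martingale problems and Feller processes*, arXiv:1706.04132.
* [Me] P.-A. Meyer, *Renaissance, recollements, mélanges, ralentissement de processus de Markov*, Ann. Inst. Fourier 25 (1975), 465–497.
* [Ro] J.-P. Roth, *Recollement de semi-groupes de Feller locaux*, Ann. Inst. Fourier 30 (1980), no. 3, 75–89.
* [SV] D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
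* [SW] R. L. Schilling, J. Wang, *Some theorems on Feller processes: transience, local times and ultracontractivity*, arXiv:1108.3246.
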